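\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Ep}{\mathcal{E}'}
\newcommand{\V}{\mathcal{V}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{pp}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{eg}{Example}

\begin{document}
\title[Cancellation of singularities for broken rays]{An elementary proof of the cancellation of singularities for the broken ray transform in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Y.~Zhang's theorem that singularities at conjugate points of a planar broken ray can cancel in the local data. The earlier proof uses the calculus of Fourier integral operators. Here each part of the broken ray is described by its slope and intercept. The Radon transform becomes a Fourier transform in one variable, and the diffeomorphism joining the two parts becomes a change of coordinates. The theorem then follows from Plancherel's formula and the inversion of an elliptic pseudodifferential operator, which accounts for the weight. The diffeomorphism, the nonvanishing weight and the Sobolev order are arbitrary.
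\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
The aim of this note is to give an elementary proof of the main theorem of Zhang \cite{Z} on the broken ray transform in the plane. A \emph{broken ray} $\nu$ has an incoming part $l_1$ and an outgoing part $l_2$. Both are straight, and the line carrying $l_2$ is the image of the line carrying $l_1$ under a fixed diffeomorphism $\chi$. The transform is
\[
\B f(\nu)=\int_{l_1}a_1(z,\nu)f(z)\,dl+\int_{l_2}a_2(z,\nu)f(z)\,dl ,
\]
where the weights $a_j$ are smooth and nowhere zero. Reflection in a curve gives the V-line Radon transform of Compton camera imaging, and a translation of lines gives the parallel ray transform.

One wants to know which singularities of $f$ are determined by $\B f$ near a single broken ray. Conjugate points are the obstruction. For geodesics, Stefanov and Uhlmann \cite{SU1} found a cancellation of singularities at fold caustics, and they met a similar effect in radar imaging \cite{SU2}. Monard, Stefanov and Uhlmann \cite{MSU} proved that on surfaces the cancellation is of infinite order, whatever the type of the conjugate points; see also \cite{HMS}. Zhang carried this over to broken rays \cite{Z} and to general families of curves \cite{Z2}. Later developments are surveyed in \cite{JR}.

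The proofs in \cite{MSU,Z,Z2} share one method, and we know of no other proof for broken rays. The transform is split into two elliptic Fourier integral operators (FIOs), and one of them is inverted. This requires the composition theorem for FIOs, their Sobolev continuity and their parametrices \cite[Sections 25.2--25.3]{H4}, all built on top of the pseudodifferential calculus. We need only the pseudodifferential calculus. The FIO theory is replaced by three observations.
\begin{itemize}
\item[(1)] For lines written as $y=kx+b$, the Radon transform is a partial Fourier transform, and it equals its own transpose up to a reflection. Its effect on microlocal regularity can be read off after cutting $f$ into three pieces (Lemma \ref{lm_radon}).
\item[(2)] A weight can be moved onto $f$ as a pseudodifferential operator, by an exact identity (Lemma \ref{lm_weight}).
\item[(3)] The two terms of $\B$ are weighted Radon transforms written in two charts of one manifold. Hence $\chi$ needs no analysis.
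\end{itemize}
The argument uses that $l_1$ and $l_2$ are straight, so it does not replace the FIO method for curved rays.

Several ingredients are known. The Sobolev correspondence in Lemma \ref{lm_radon} is due to Quinto \cite{Q93}, who derived it from the theory of FIOs. The Fourier slice theorem in slope and intercept underlies the linograms of Edholm and Herman \cite{EH}. Grohs \cite{G} used it to detect wave front sets with shearlets, and the associated unitary operator is studied in \cite{BDDO}. The link between weights and pseudodifferential operators goes back to \cite{Q80,B}, and the description of the maps $C_j$ below by an incidence relation to \cite{GS}. The last step, in which one term of $\B$ is factored out, is that of \cite{MSU,Z}. What we add is the direct proof of Lemma \ref{lm_radon} and the reduction of the theorem to it.

Section \ref{sec_conj} characterizes conjugate points. Section \ref{sec_local} proves Theorems \ref{thm_C} and \ref{thm_main}, which contain Theorems 1 and 2 of the preprint version of \cite{Z}. Section \ref{sec_eg} illustrates them. We do not revisit the global problems or the reconstruction algorithms discussed in \cite{Z}.

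We end the introduction with notation and the facts that we quote. Put $v(\alpha)=(\cos\alpha,\sin\alpha)$ and $w(\alpha)=(-\sin\alpha,\cos\alpha)$. The pair $(s,\alpha)$ denotes the line $\langle z,w(\alpha)\rangle=s$ with direction $v(\alpha)$. The part $l_j$ lies on the line $(s_j,\alpha_j)$, and $(s_2,\alpha_2)=\chi(s_1,\alpha_1)$. Thus each pair $(s_j,\alpha_j)$ is a system of coordinates on the family $\Gamma$ of broken rays.

A distribution $u$ is \emph{$H^r$ at} $(z_0,\zeta_0)$ if, for every smooth $\psi$ supported close enough to $z_0$, the function $\langle\zeta\rangle^r\widehat{\psi u}(\zeta)$ is square integrable on an open cone containing $\zeta_0$. The covectors where this fails form the set $\WF^r(u)$, and $u\in H^r(V)$ means $\WF^r(u)\cap V=\varnothing$. The usual wave front set $\WF(u)=\WF^\infty(u)$ is the closure of $\bigcup_{r\in\R}\WF^r(u)$. We write ``$u\equiv u'$ on $V$'' if $\WF(u-u')\cap V=\varnothing$. For conic sets, $V\Subset W$ means that the unit covectors of $V$ lie in a compact subset of $W$. Pseudodifferential operators have symbols in $S^m(\R^2\times\R^2)$ and act on $\Sch'(\R^2)$. We use two standard facts \cite[Section 18.1]{H3}.
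\begin{itemize}
\item[(F1)] $\WF^r$ is invariant under changes of coordinates. If $P$ has order $m$, then $\WF^{r-m}(Pu)\subset\WF^r(u)\cap\WF(P)$. The sets $\WF^{r-m}(Pu)$ and $\WF^r(u)$ agree where $P$ is elliptic.
\item[(F2)] Let $A$ have order $0$ and be elliptic on an open conic set $W$, and let $V\Subset W$. There is $E=e(z,D)$ of order $0$, with $e$ supported in a conic set $\Subset W$, such that $\WF(AE-I)\cap V=\varnothing$.
\end{itemize}
Applying (F1) to a Fourier multiplier supported in a cone gives a third.
\begin{itemize}
\item[(F3)] Let $u\in\Sch'$ and let $G$ be an open cone. If $\langle\zeta\rangle^r\hat u$ is square integrable on $G$ outside a bounded set, then $u\in H^r(\R^2\times G)$.
\end{itemize}

\section{Conjugate Points}\label{sec_conj}
A point $z$ lies on the line of $l_j$ exactly when $\Phi_j(z,\nu)=s_j-\langle z,w(\alpha_j)\rangle$ vanishes. Consider the nonzero covectors on $\Gamma$
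\[
\omega_j(z)=d_\nu\Phi_j=ds_j+\langle z,v(\alpha_j)\rangle\,d\alpha_j,\qquad j=1,2 .
\]
Fix $p\in l_1$. The broken rays issued from $p$ form the curve $\Phi_1(p,\nu)=0$ in $\Gamma$, parameterized by $\alpha_1$. Its tangent vector
\[
X=\frac{d}{d\alpha_1}=\frac{\partial}{\partial\alpha_1}-\langle p,v(\alpha_1)\rangle\frac{\partial}{\partial s_1}
\]
spans the kernel of $\omega_1(p)$. On the outgoing part, the exponential map is $\exp_p(t,\alpha_1)=q_0+(t-t_2)v(\alpha_2)$, where the initial point $q_0$ of $l_2$ and the initial time $t_2$ depend smoothly on $\alpha_1$. The point $q=\exp_p(t,\alpha_1)$ is \emph{conjugate} to $p$ if $d\exp_p$ is singular at $(t,\alpha_1)$. We have $\partial_t\exp_p=v(\alpha_2)$, and differentiating $\Phi_2(\exp_p,\nu)=0$ in $\alpha_1$ gives
\[
\det d\exp_p=\langle\partial_{\alpha_1}\exp_p,w(\alpha_2)\rangle=\omega_2(q)(X).
\]
We have obtained the following criterion.

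\begin{pp}\label{pp_conj}
The points $p\in l_1$ and $q\in l_2$ are conjugate along $\nu$ if and only if $\omega_1(p)$ and $\omega_2(q)$ are proportional at $\nu$.
\end{pp}

\section{Microlocal analysis of the local problem}\label{sec_local}
The setting is that of \cite{Z}. Fix a broken ray $\nu_0$ and an interior point $p_j$ of each part $l_j$, not lying on the other part. From now on $\Gamma$ is a small neighborhood of $\nu_0$, and $U_1,U_2$ are small disjoint neighborhoods of $p_1,p_2$. We take them so small that each $\nu\in\Gamma$ meets $U_j$ exactly where the whole line $(s_j,\alpha_j)$ does, and that $|\alpha_j-\alpha_j(\nu_0)|<\pi/4$. For $f_j\in\Ep(U_j)$ we then have
\begin{equation}\label{B12}
\B(f_1+f_2)=R_1f_1+R_2f_2\quad\text{on }\Gamma,
\end{equation}
where $R_j$ integrates over the line $(s_j,\alpha_j)$ with the weight $a_j$.

Let $W_j\subset T^*U_j\setminus0$ consist of the covectors conormal to $l_j$ for some $\nu\in\Gamma$. Such a covector determines $\nu$, so we can define $C_j:W_j\to T^*\Gamma\setminus0$ by
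\begin{equation}\label{Cj}
C_j\big(z,\lambda w(\alpha_j)\big)=\big(\nu,\lambda\,\omega_j(z)\big),\qquad\text{that is,}\qquad C_j(z,-\lambda\, d_z\Phi_j)=(\nu,\lambda\, d_\nu\Phi_j).
\end{equation}
These are the maps $C_1,C_2$ of \cite{Z}. By the second formula, $C_j$ is unchanged if $\Phi_j$ is multiplied by a nowhere vanishing function.

\subsection{The Radon transform in slope and intercept}
Write $z=(x,y)$ and set
\[
Tf(k,b)=\int f(x,b+kx)\,dx .
\]
The variables dual to $(x,y)$ are $\zeta=(\xi,\eta)$, and those dual to $(k,b)$ are $(\mu,\eta)$. On either plane let $\Sigma$ be the set of covectors with $\eta\neq0$, and define a diffeomorphism $C:\Sigma\to\Sigma$ by
\[
C(x,y;-k\eta,\eta)=(k,\,y-kx;\,x\eta,\,\eta).
\]
A hat denotes the Fourier transform, and a tilde the Fourier transform in the second variable only.

To remove low frequencies, fix a smooth even $\theta(\eta)$ equal to $0$ for $|\eta|\le1$ and to $1$ for $|\eta|\ge2$, and let $\Theta$ be the Fourier multiplier $\theta(\eta)$. By (F3),
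\begin{equation}\label{theta}
\Theta u\equiv u\quad\text{on }\Sigma,\qquad u\in\Sch'.
\end{equation}
Put $J=\Theta T$. For $f\in\Sch$, the substitution $y=b+kx$ and then Fourier inversion give
\begin{align}
\widetilde{Jf}(k,\eta)&=\theta(\eta)\int e^{i\eta kx}\tilde f(x,\eta)\,dx=\theta(\eta)\,\hat f(-k\eta,\eta),\label{slice}\\
\widehat{Jf}(\mu,\eta)&=2\pi|\eta|^{-1}\theta(\eta)\,\tilde f(\mu/\eta,\eta).\label{dualslice}
\end{align}
By \eqref{slice}, $J$ is continuous on $\Sch$. The transpose of $T$ is
\[
T^tg(x,y)=\int g(k,y-kx)\,dk=Tg(-x,y),
\]
and $T$ commutes with $\Theta$, so $J^tg(x,y)=Jg(-x,y)$. Therefore $J$ extends continuously to $\Sch'$. Formulas \eqref{slice} and \eqref{dualslice} persist there, because the substitutions in them are diffeomorphisms for $\eta\ne0$. Finally put $K=(2\pi)^{-1}|D_y|J^t$, so that
\[
\widetilde{Kg}(x,\eta)=\theta(\eta)\frac{|\eta|}{2\pi}\int e^{-i\eta kx}\tilde g(k,\eta)\,dk .
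\]
Fourier inversion in the first variable gives
\begin{equation}\label{inv}
KJ=\Theta^2,\qquad JK=\Theta^2 .
\end{equation}

\begin{lm}\label{lm_radon}
Let $f\in\Sch'$, $\rho\in\Sigma$ and $r\in\R\cup\{\infty\}$. Then $\rho\notin\WF^{r-1/2}(f)$ if and only if $C\rho\notin\WF^r(Jf)$.
\end{lm}
\begin{proof}
It is enough to treat finite $r$. Suppose that $f$ is $H^{r-1/2}$ at $\rho=(x_0,y_0;-k_0\eta_0,\eta_0)$, and write $C\rho=(k_0,b_0;x_0\eta_0,\eta_0)$. Choose a cutoff $\psi_2(y)$ equal to $1$ near $y_0$. Then choose a cutoff $\psi_1(x)$ equal to $1$ near $x_0$, such that $\psi_2=1$ near $b_0+k_0x$ for all $x\in\supp\psi_1$. Split
\[
f=\psi_1\psi_2f+\psi_1(1-\psi_2)f+(1-\psi_1)f=u_1+u_2+u_3 .
\]

If the cutoffs have small supports, then $\langle\zeta\rangle^{r-1/2}\hat u_1\in L^2(G)$ for an open cone $G\ni(-k_0\eta_0,\eta_0)$. Take a cutoff $\psi_3(k)$ equal to $1$ near $k_0$, with $(-k\eta_0,\eta_0)\in G$ on its support. We use \eqref{slice}, Plancherel's formula in $k$, and the substitution $\xi=-k\eta$:
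\begin{align*}
\int_{\eta\eta_0>0}|\eta|^{2r}\big|\widehat{\psi_3Ju_1}\big|^2d\mu\,d\eta
&=2\pi\int_{\eta\eta_0>0}|\eta|^{2r}\big|\psi_3(k)\theta(\eta)\hat u_1(-k\eta,\eta)\big|^2dk\,d\eta\\
&\lesssim\int_G\langle\zeta\rangle^{2r-1}|\hat u_1|^2\,d\zeta<\infty .
\end{align*}
On a narrow cone about $(x_0\eta_0,\eta_0)$, $|\eta|$ is comparable to $|(\mu,\eta)|$. By (F3), $Ju_1$ is $H^r$ at $C\rho$.

The support of $u_2$ lies in a vertical strip, on which $T^tg$ decays rapidly with all derivatives when $g\in\Sch$. Hence $Tu_2\in\Sch'$ is defined and $Ju_2=\Theta Tu_2$. The lines near $(k_0,b_0)$ miss $\supp u_2$, so $Tu_2=0$ near $(k_0,b_0)$. By \eqref{theta}, $C\rho\notin\WF(Ju_2)$.

The distribution $u_3$ vanishes for $x$ near $x_0$. By \eqref{dualslice}, $\widehat{Ju_3}$ vanishes for $\mu/\eta$ near $x_0$, and (F3) gives $C\rho\notin\WF(Ju_3)$. Adding the three pieces, we see that $Jf$ is $H^r$ at $C\rho$.

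Conversely, suppose that $Jf$ is $H^r$ at $C\rho$. By the implication just proved, $JJf$ is $H^{r+1/2}$ at $CC\rho=(-x_0,y_0;k_0\eta_0,\eta_0)$. Reflecting in $x$, we find that $J^tJf$ is $H^{r+1/2}$ at $\rho$. On the half-planes $\pm\eta>0$ the multiplier $|D_y|$ equals $\pm D_y$, so $KJf$ is $H^{r-1/2}$ at $\rho$ by (F1) and (F3). By \eqref{inv} and \eqref{theta}, so is $f$.
\end{proof}

Next we insert a weight $a\in C_c^\infty(\R^3)$ and set
\[
T_af(k,b)=\int a(x,b+kx,k)\,f(x,b+kx)\,dx .
\]

\begin{lm}\label{lm_weight}
There is a pseudodifferential operator $A$ of order $0$, with principal symbol $a(z,-\xi/\eta)$, such that $T_af\equiv JAf$ on $\Sigma$ for all $f\in\Ep(\R^2)$. Moreover $\WF(T_af)\subset\Sigma$.
\end{lm}
\begin{proof}
As in \eqref{slice},
\begin{equation}\label{wslice}
\widetilde{T_af}(k,\eta)=\int e^{-i\eta(y-kx)}a(z,k)f(z)\,dz .
\end{equation}
The function $\theta(\eta)a(z,-\xi/\eta)$ is a symbol of order $0$, since $\xi/\eta$ is bounded on its support. Let $A$ be its right quantization,
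\[
\widehat{Af}(\zeta)=\int e^{-iz\cdot\zeta}\,\theta(\eta)\,a(z,-\xi/\eta)f(z)\,dz .
\]
Setting $\zeta=(-k\eta,\eta)$ and comparing with \eqref{slice} and \eqref{wslice}, we get $JAf=\Theta^2T_af$. Now \eqref{theta} gives the first claim.

Let $a^\sharp$ be the Fourier transform of $a$ in $k$. By \eqref{wslice}, $\widehat{T_af}(\mu,\eta)$ is the value of $f$ on the test function $e^{-i\eta y}a^\sharp(z,\mu-x\eta)$. If $|\eta/\mu|$ is small, then $|\mu-x\eta|\ge|\mu|/2$ on $\supp a$, so this test function and its $z$-derivatives are $O(|\mu|^{-N})$ for every $N$. This gives the second claim.
\end{proof}

\subsection{The two parts of the transform}
The two lemmas apply to $R_1$ and $R_2$ in the same way.

\begin{pp}\label{pp_R}
For $j=1,2$, the set $W_j$ is open and $C_j$ is a diffeomorphism onto an open set. Moreover:
\begin{itemize}
\item[(a)] $\WF^r(R_jf)=C_j\big(\WF^{r-1/2}(f)\cap W_j\big)$ for all $f\in\Ep(U_j)$ and $r\in\R\cup\{\infty\}$.
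\item[(b)] If $V^j\Subset W_j$, there is a linear map $Q_j:\mathcal D'(\Gamma)\to\Ep(U_j)$ such that, for all $g$,
\[
R_jQ_jg\equiv g\ \text{ on }C_j(V^j),\qquad \WF(Q_jg)\subset C_j^{-1}\big(\WF(g)\big).
\]
\end{itemize}
\end{pp}
\begin{proof}
Rotate the plane so that $\alpha_j(\nu_0)=0$, and use $k=\tan\alpha_j$ and $b=s_j/\cos\alpha_j$ as coordinates on $\Gamma$. Then $\Phi_j=(b+kx-y)\cos\alpha_j$. By \eqref{Cj}, $W_j$ is the open set of all $\rho\in\Sigma$ over $U_j$ for which $C\rho$ lies over $\Gamma$, and $C_j=C|_{W_j}$. Also $R_jf=T_af$ on $\Gamma$, where $a(z,k)=\sqrt{1+k^2}\,a_j(z,\nu)$ with $\nu=(k,y-kx)$. Since $U_j$ and $\Gamma$ are small, we may take $a\in C_c^\infty(\R^3)$. The operator $A$ of Lemma \ref{lm_weight} is elliptic on $W_j$.

Lemmas \ref{lm_radon} and \ref{lm_weight} give $\WF^r(T_af)=C\big(\WF^{r-1/2}(Af)\cap\Sigma\big)$. By (F1), $\WF^{r-1/2}(Af)$ lies over $U_j$ and agrees with $\WF^{r-1/2}(f)$ on $W_j$. Restricting to $\Gamma$ proves (a).

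For (b), take $E$ from (F2) for $V^j\Subset W_j$, and take $\phi\in C_c^\infty(\Gamma)$ equal to $1$ near the projection of $C_j(V^j)$. Put $Q_jg=EK(\phi g)$, which lies in $\Ep(U_j)$. By Lemma \ref{lm_weight}, Lemma \ref{lm_radon} and \eqref{inv}, in this order,
\[
R_jQ_jg\equiv JAEK(\phi g)\equiv JK(\phi g)\equiv g\quad\text{on }C_j(V^j).
\]
Finally, $\WF(Q_jg)\subset W_j\cap\WF(K(\phi g))$ by (F1), and $C$ maps this set into $\WF(\phi g)$ by Lemma \ref{lm_radon} and \eqref{inv}.
\end{proof}

\subsection{Cancellation of singularities}
By Proposition \ref{pp_R}(a), the two terms of \eqref{B12} can be singular at the same covector only where $C_1$ and $C_2$ take the same value. Now $C_1(p,\lambda_1w(\alpha_1))=C_2(q,\lambda_2w(\alpha_2))$ means that both covectors belong to the same $\nu$ and that
\begin{equation}\label{match}
\lambda_1\omega_1(p)=\lambda_2\omega_2(q).
\end{equation}
By Proposition \ref{pp_conj}, this forces $p$ and $q$ to be conjugate. If they are conjugate, the two sides of \eqref{match} are proportional, and they can be compared by taking the wedge product with $d\alpha_2$:
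\[
\omega_1(p)\wedge d\alpha_2=\frac{d\alpha_2}{d\alpha_1}\,ds_1\wedge d\alpha_1,\qquad
\omega_2(q)\wedge d\alpha_2=\det(d\chi)\,ds_1\wedge d\alpha_1\neq0 .
\]
Here $d\alpha_2/d\alpha_1=X\alpha_2$, as in Section \ref{sec_conj}. This establishes the first theorem.

\begin{theorem}\label{thm_C}
Let $(p,\zeta^1)\in W_1$ and $(q,\zeta^2)\in W_2$. Then $C_1(p,\zeta^1)=C_2(q,\zeta^2)$ if and only if $p$ and $q$ are conjugate along some $\nu\in\Gamma$ and, for this $\nu$ and some $\lambda\ne0$,
\[
\zeta^1=\lambda\,w(\alpha_1),\qquad \zeta^2=\frac{\lambda}{\det(d\chi)}\,\frac{d\alpha_2}{d\alpha_1}\,w(\alpha_2).
\]
\end{theorem}

Such covectors are called \emph{conjugate}. Given a conjugate pair, choose open conic neighborhoods $V^j\Subset W_j$ of its members with $C_1(V^1)=C_2(V^2)=\V$, and define
\[
F_{12}=Q_1R_2:\Ep(U_2)\to\Ep(U_1),\qquad F_{21}=Q_2R_1:\Ep(U_1)\to\Ep(U_2).
\]
By Proposition \ref{pp_R}(b),
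\begin{equation}\label{intertwine}
R_1F_{12}f_2\equiv R_2f_2,\qquad R_2F_{21}f_1\equiv R_1f_1\qquad\text{on }\V .
\end{equation}
By Proposition \ref{pp_R}(a), these relations determine $F_{12}f_2$ on $V^1$ and $F_{21}f_1$ on $V^2$ up to $\equiv$. So $F_{12}$ and $F_{21}$ agree microlocally with the operators $R_1^{-1}R_2$ and $R_2^{-1}R_1$ of \cite{Z}, for any choice of the parametrices there.

\begin{theorem}\label{thm_main}
Let $f_j\in\Ep(U_j)$, $j=1,2$, and let $r\in\R\cup\{\infty\}$. Then
\begin{align*}
\WF^r\big(\B(f_1+f_2)\big)\cap\V&=C_1\big(\WF^{r-1/2}(f_1+F_{12}f_2)\cap V^1\big)\\
&=C_2\big(\WF^{r-1/2}(F_{21}f_1+f_2)\cap V^2\big).
\end{align*}
In particular,
\[
\B(f_1+f_2)\in H^r(\V)\iff f_1+F_{12}f_2\in H^{r-1/2}(V^1)\iff F_{21}f_1+f_2\in H^{r-1/2}(V^2).
\]
\end{theorem}
\begin{proof}
By \eqref{B12} and \eqref{intertwine}, $\B(f_1+f_2)\equiv R_1(f_1+F_{12}f_2)\equiv R_2(F_{21}f_1+f_2)$ on $\V$. Apply Proposition \ref{pp_R}(a).
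\end{proof}

The hypothesis $\WF(f_j)\subset V^j$ of \cite{Z} was not needed. (The preprint has $V^1$ in the last condition; $V^2$ is meant, as in \cite{Z2}.) Taking $f_1=0$ or $f_2=0$ shows that $F_{12}$ and $F_{21}$ move singularities between conjugate covectors of $V^1$ and $V^2$ without changing their Sobolev order. The next statement says that the local problem is ill-posed.

\begin{corollary}
Let $f_1\in\Ep(U_1)$ with $\WF(f_1)\subset V^1$. Up to a smooth function there is exactly one $f_2\in\Ep(U_2)$ with $\WF(f_2)\subset V^2$ and $\B(f_1+f_2)\in C^\infty(\Gamma)$, namely $f_2=-F_{21}f_1$.
\end{corollary}
\begin{proof}
For this $f_2$, Proposition \ref{pp_R} gives in turn $\WF(R_1f_1)\subset\V$, $\WF(f_2)\subset V^2$ and $\WF(R_2f_2)\subset\V$. So $\B(f_1+f_2)$ has no singularity outside $\V$, and by Theorem \ref{thm_main} it has none in $\V$. For any other solution $f_2$, the set $\WF(F_{21}f_1+f_2)$ lies in $V^2$ and, by the theorem, misses $V^2$.
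\end{proof}

\begin{remark*}
It is also noted in \cite{Z} that $F_{12}$ is an FIO with canonical relation $C_1^{-1}\circ C_2$. We did not use this, but it can be seen by writing the operator out. Use the coordinates $(k,b)$ of the incoming part, and let $p_1,p_2$ be conjugate along $\nu_0$. By Proposition \ref{pp_conj}, $\partial_b\Phi_2(p_2,\nu_0)\ne0$. So for small $U_2$ and $\Gamma$ the equation $\Phi_2(z',\nu)=0$ reads $b=h(z',k)$ with $h$ smooth, and
\[
\widetilde{\phi R_2f}(k,\eta)=\int e^{-i\eta h(z',k)}c(z',k)f(z')\,dz',\qquad c=\frac{\phi\,a_2}{|\partial_b\Phi_2|}\bigg|_{b=h}.
\]
Since $\widehat{Kg}(\xi,\eta)=\theta(\eta)\tilde g(-\xi/\eta,\eta)$, we have exactly
\begin{equation}\label{formula}
F_{12}f(z)=\frac1{(2\pi)^2}\iint e^{i(z\cdot\zeta-\eta h(z',-\xi/\eta))}\,e(z,\zeta)\,\theta(\eta)\,c(z',-\xi/\eta)\,f(z')\,dz'\,d\zeta .
\end{equation}
The amplitude has order $0$ and is elliptic at the stationary points with $(z,\zeta)\in V^1$. The phase is nondegenerate, because its mixed Hessian in $z,\zeta$ is the identity. With $k=-\xi/\eta$, it is stationary in $\zeta$ when $x=-\partial_kh$ and $y=h+kx$, and it then relates $(z,\zeta)$ to $(z',\eta\,d_{z'}h)$. Using $b-h$ in place of $\Phi_2$ in \eqref{Cj}, we get
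\[
C_2(z',\eta\,d_{z'}h)=(k,h;-\eta\,\partial_kh,\eta)=C_1(z,\zeta).
\]
Thus \eqref{formula} is an FIO of order $0$ with the stated canonical relation. The same holds for $F_{21}$ with the indices exchanged.
\end{remark*}

\section{The V-line and parallel ray transforms}\label{sec_eg}
We close by locating the conjugate covectors in the two examples of \cite{Z}.

\begin{eg}
Let the rays reflect transversally at the boundary of a domain. Parameterize the boundary clockwise by arc length as $\gamma(\tau)$, with signed curvature $\kappa$, and let $\beta$ be the angle of incidence. The law of reflection gives $d\alpha_1+d\alpha_2=2\kappa\,d\tau$. Differentiating $\Phi_j(\gamma(\tau),\nu)=0$ gives $\omega_j(\gamma)=\langle\dot\gamma,w(\alpha_j)\rangle\,d\tau=(-1)^j\cos\beta\,d\tau$. For $p=\gamma-L_1v(\alpha_1)$ and $q=\gamma+L_2v(\alpha_2)$ with $L_j>0$, it follows that
\[
\omega_1(p)=-\cos\beta\,d\tau-L_1\,d\alpha_1,\qquad \omega_2(q)=(\cos\beta+2\kappa L_2)\,d\tau-L_2\,d\alpha_1 .
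\]
Hence \eqref{match} holds if and only if
\[
\frac1{L_1}+\frac1{L_2}=-\frac{2\kappa}{\cos\beta}\qquad\text{and}\qquad\lambda_1L_1=\lambda_2L_2 .
\]
The first condition is the mirror equation of geometrical optics.
\end{eg}

\begin{eg}
Let $\chi(s,\alpha)=(s+L,\alpha)$ with $L\neq0$. By \eqref{match}, the covector conjugate to $(p,\lambda w(\alpha))$ is $(p+Lw(\alpha),\lambda w(\alpha))$. Here $h(z',k)=y'-kx'-L\sqrt{1+k^2}$. So for $\pm\eta>0$ the phase in \eqref{formula} is $(z-z')\cdot\zeta\pm L|\zeta|$, the phase of the half-wave propagator.
\end{eg}

\end{document}
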